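\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\O{{\mathcal O}}
\def\Pic{\operatorname{Pic}}
\def\trdeg{\operatorname{trdeg}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\wC{\widetilde{C}}

\begin{document}

\title{Curves of least genus through general points of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every complex projective surface and every large $p$, we determine the least geometric genus of an irreducible curve through $p$ general points. On a minimal surface of general type the answer is a closed formula, and the curves attaining it are nodal. As a consequence, these genera detect the Kodaira dimension and, in the general type case, the canonical volume and the geometric genus of the surface.
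\end{abstract}

\keywords{Connecting genus, nodal curves, Severi varieties, surfaces of general type, elliptic surfaces}
\subjclass[2020]{14H10, 14H20, 14J27, 14J29}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety and let $p\geq 2$ be an integer. The \emph{$p$--connecting genus} $\gamma_p(X)$ is the least integer $g$ such that $p$ general points of $X$ lie on an irreducible curve of geometric genus $g$. It is a birational invariant, introduced by Chen, Lazarsfeld and Moretti in \cite{CLM}.

By a theorem of Koll\'ar, Miyaoka and Mori \cite{KMM}, all the $\gamma_p(X)$ vanish when $X$ is rationally connected. Varieties connected by curves of a fixed positive genus have been studied in \cite{Go,LP}. Arapura and Archava \cite{AA} proved that $\gamma_p(X)\geq p$ if $X$ has dimension at least two and $\kappa(X)\geq 0$, and that the inequality is strict if $X$ is of general type. This was strengthened in \cite{CLM}, where the growth of $\gamma_p(X)$ with $p$ is proposed as a problem, cf.\ \cite[Problem 1.8]{CLM}.

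For surfaces with $\kappa(X)\geq 0$ the leading term is $p$, as one sees from smooth curves in the multiples of an ample class \cite[Ex.~1.5]{CLM}. If $X$ is minimal of general type, then \cite[Thm.~1.2, Rem.~1.4, Ex.~1.5]{CLM} give
\[
p+(1-o(1))\sqrt{K_X^2\,p/8}\;\leq\;\gamma_p(X)\;\leq\; p+O(\sqrt p).
\]
These estimates determine neither $\gamma_p(X)$ nor the coefficient of its second term.

Here we compute the connecting genus of all surfaces for large $p$. For a divisor $L$ on a surface $X$ we put
\[
r(L)=\frac12\, L\cdot(L-K_X)+p_g(X),
\]
which is the expected dimension of the continuous system of $L$. If $X$ is minimal of general type, we define
\[
e(p)=\min\,\{K_X\cdot L\;|\; L\in\Pic(X),\ K_X\cdot L>0,\ r(L)\geq p\}.
\]

\begin{thm}\label{thm:gt}
Let $X$ be a minimal surface of general type. For all sufficiently large $p$ one has
\[
\gamma_p(X)=p+e(p)+1-p_g(X).
\]
Moreover, for such $p$, every irreducible curve $C$ of geometric genus $\gamma_p(X)$ through $p$ very general points is nodal and satisfies $K_X\cdot C=e(p)$.
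\end{thm}

For instance, a very general quintic surface in $\PP^3$ has $\gamma_p=p+5\mu-3$ for $p\gg0$, where $\mu$ is the least positive integer with $5\binom{\mu}{2}+4\geq p$. The remaining surfaces are covered by the next result.

\begin{thm}\label{thm:sp}
Let $X$ be a smooth complex projective surface.
\begin{itemize}
\item[(i)] If $\kappa(X)=-\infty$, then $\gamma_p(X)=q(X)$ for all $p\geq2$.
\item[(ii)] If $\kappa(X)=0$, then $\gamma_p(X)=p$ for all $p\geq 2$.
\item[(iii)] If $\kappa(X)=1$, then $\gamma_p(X)=p+c(X)$ for all sufficiently large $p$, where $c(X)$ is the positive integer defined in \eqref{eq:c} below. If $X$ is an elliptic surface over $\PP^1$ with a section, then $c(X)=p_g(X)-1$.
\end{itemize}
\end{thm}

Part (i) is elementary, and (ii) follows quickly from \cite{AA} and from a theorem of Chen and Gounelas \cite{CG}; we include them to complete the picture. The new statements are Theorem \ref{thm:gt} and part (iii). Together they show that basic invariants of a surface can be read off from its curves through general points:

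\begin{cor}\label{cor:inv}
The sequence $(\gamma_p(X))_p$ determines the Kodaira dimension of the surface $X$. If $X$ is minimal of general type and $\nu$ is the positive generator of $K_X\cdot\Pic(X)\subset{\mathbb Z}$, then the limit points of
\[
\gamma_p(X)-p-\sqrt{2K_X^2\,p}
\]
form the interval $[a,a+\nu]$, where $a=\frac12K_X^2+1-p_g(X)$. In particular the sequence determines $K_X^2$, $p_g(X)$ and $\nu$.
\end{cor}

The upper bounds come from imposing singular points on the curves of a suitable continuous system: each such point lowers the genus and costs at most one parameter. The difficulty lies in the lower bounds, because families of curves of given genus can have more than the expected dimension, see \cite{CC}. The excess is controlled by the sections of $K_X$ on the normalization of the curve that do not come from $X$. We rule these out for extremal curves on surfaces of general type by means of Proposition \ref{prop:ext}. The closest earlier result is the regularity theorem of Chiantini and Sernesi \cite{CS} for nodal curves numerically proportional to $K_X$; we need to allow arbitrary singularities and arbitrary classes. On elliptic surfaces we show instead that the extra sections are accounted for by a base change of bounded genus.

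We do not address \cite[Problem 1.8]{CLM} in dimension at least three. Also, our arguments give no explicit threshold for $p$, which leaves open the following:

\begin{question}
Can the threshold in Theorem \ref{thm:gt} be bounded in terms of $K_X^2$ alone?
\end{question}

Section \ref{sec:prel} contains preliminaries on curves through general points. The families giving the upper bounds are constructed in \S\ref{sec:up}, and \S\ref{sec:ext} deals with the extension of canonical sections. Theorems \ref{thm:gt} and \ref{thm:sp} are proved in \S\ref{sec:gt} and \S\ref{sec:sp} respectively.

\section{Curves through general points}\label{sec:prel}

From now on $X$ is a smooth complex projective surface, $K=K_X$ and $p_g=p_g(X)$. We refer to \cite{BHPV} for standard facts on surfaces. For an integral curve $C\subset X$ we denote by $g(C)$ its geometric genus and by $f:\wC\to X$ the map from its normalization.

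Choose a countable algebraically closed field $k\subset\CC$ over which $X$ is defined. Let $k(C)$ be the field generated over $k$ by the coordinates of the point $[C]$ of the Hilbert scheme, and set
\[
t(C)=t_k(C)=\trdeg_k k(C).
\]
Thus $C$ is a $k$--generic member of an irreducible family of curves of dimension $t(C)$ defined over $k$.

\begin{lemma}\label{lem:t}
One has $\gamma_p(X)=\min\{g(C)\;|\;C\subset X\ \text{integral},\ t(C)\geq p\}$.
\end{lemma}

\begin{proof}
If $C$ contains $x_1,\ldots,x_p$, where $(x_1,\ldots,x_p)$ is a $k$--generic point of $X^p$, then $2p\leq t(C)+p$.

Conversely, let $t(C)\geq p$ and take a $k(C)$--generic point $(x_1,\ldots,x_p)$ of $C^p$. Put $k_j=k(x_1,\ldots,x_j)$. We show by induction that $\trdeg_kk_j=2j$. If this holds for some $j<p$, then $k_j(C)$ has transcendence degree $t(C)-j>0$ over $k_j$. A proper closed subset of $X$ defined over $k_j$ and containing $x_{j+1}$ would have $C$ as a component, and $k_j(C)$ would be algebraic over $k_j$. Hence $x_{j+1}$ is $k_j$--generic in $X$, which completes the induction. So $C$ passes through a $k$--generic $p$--tuple of points. Spreading out, a general $p$--tuple lies on an integral curve of genus $g(C)$.
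\end{proof}

In particular, taking images of curves shows that
\begin{equation}\label{eq:dom}
\gamma_p(X)\leq\gamma_p(Y)\quad\text{if a surface $Y$ dominates $X$ rationally.}
\end{equation}

The following estimate is standard.

\begin{lemma}\label{lem:bound}
Assume that $K$ is nef and that $t(C)\geq1$. Then
\begin{equation}\label{eq:bound}
g(C)-t(C)\;\geq\;K\cdot C+1-h^0(f^*K)\;\geq\;\frac12\,K\cdot C\;\geq\;0.
\end{equation}
\end{lemma}

\begin{proof}
The normal sheaf of $f$ modulo torsion is a subsheaf of the line bundle $K_{\wC}-f^*K$. At a general member of an equigeneric family, the tangent space to the family injects into the space of sections of this sheaf, by a result of Arbarello and Cornalba (see \cite[\S2]{DS}, and also \cite[Lemma 1.1]{CLM}). Therefore
\begin{equation}\label{eq:tan}
t(C)\leq h^0(K_{\wC}-f^*K)=g(C)-1-K\cdot C+h^0(f^*K).
\end{equation}
In particular $f^*K$ is special, of non--negative degree, and Clifford's theorem gives $h^0(f^*K)\leq\frac12K\cdot C+1$.
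\end{proof}

Besides Kawamata--Viehweg vanishing, we will use three classical results.
\begin{itemize}
\item \emph{Castelnuovo's bound} \cite[Ch.~III, \S2]{ACGH}: a nondegenerate integral curve of degree $d$ in $\PP^n$, $n\geq2$, has geometric genus at most $d^2/(2n-2)$.
\item \emph{The Castelnuovo--Severi inequality} \cite[Thm.~3.11.3]{St}: if the function field of a curve of genus $g$ is generated by two subfields of indices $d_1,d_2$ and genera $g_1,g_2$, then $g\leq d_1g_1+d_2g_2+(d_1-1)(d_2-1)$.
\item \emph{Reider's theorem} \cite{Re}: if $N$ is nef, $N^2\geq5$ and $|K+N|$ has a base point, then there is an effective divisor $E$ with $(N\cdot E,E^2)$ equal to $(0,-1)$ or $(1,0)$.
\end{itemize}

\section{Some families of singular curves}\label{sec:up}

The two lemmas below produce connecting families out of a single singular curve. We then apply them to elliptic surfaces and to surfaces of general type.

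\begin{lemma}\label{lem:family}
Let $C\subset X$ be an integral curve with $h^0(K-C)=0$ and $r(C)\geq p$. If $C$ has at least $r(C)-p$ singular points, then
\[
\gamma_p(X)\leq p+K\cdot C+1-p_g.
\]
\end{lemma}

\begin{proof}
Since $h^2(\O_X(C))=0$, near the point $[\O_X(C)]$ of the Picard scheme the cohomology of a Poincar\'e bundle is computed by a map of vector bundles $E_0\to E_1$. There the Hilbert scheme of curves is the zero locus of $\O(-1)\to E_1$ in the bundle of lines of $E_0$. Hence its dimension at $[C]$ is at least $q(X)+\chi(\O_X(C))-1=r(C)$.

Put $\delta=r(C)-p$ and choose $\delta$ singular points of $C$. Having a singular point close to one of them is a single analytic condition on the curves near $C$, because the discriminant in the semiuniversal deformation of a plane curve singularity is a hypersurface. So the integral curves algebraically equivalent to $C$ and of geometric genus at most $p_a(C)-\delta$ form a locus of dimension at least $p$. This locus is defined over $k$, and $p_a(C)-\delta=p+K\cdot C+1-p_g$. We conclude by Lemma \ref{lem:t}.
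\end{proof}

\begin{lemma}\label{lem:sing}
Let $L$ be a line bundle on $X$, let $D\subset X$ be a smooth curve, possibly disconnected or empty, and let $Z\subset D$ be a finite set. Assume that:
\begin{itemize}
\item[(a)] $L|_D(-2Z)$ has a section which is nonzero on each component of $D$;
\item[(b)] $h^1((L-D)|_D(-Z))=0$ and $h^1(L-2D)=0$;
\item[(c)] $|L-2D|$ has no fixed component and maps $X$ onto a surface.
\end{itemize}
Then $|L|$ contains an integral curve which is singular at every point of $Z$.
\end{lemma}

\begin{proof}
By (b), one has $h^1(L-D)=0$ and $H^0(L-D)$ surjects onto $H^0((L-D)|_Z)$. The section in (a), seen as a section of $L|_D$, therefore extends to some $s_0\in H^0(L)$. At the points of $Z$, both $s_0$ and its derivative along $D$ vanish. Let $u$ be an equation of $D$. We can choose $s_1\in H^0(L-D)$ so that the normal derivative of $s=s_0+us_1$ vanishes on $Z$ as well.

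All members of the linear system spanned by $s$ and $u^2H^0(L-2D)$ are singular along $Z$. By (a) and (c), this system has no fixed component and is not composed with a pencil. Its general member is integral by Bertini's theorem.
\end{proof}

\begin{prop}\label{prop:upell}
Let $\pi:X\to B$ be a relatively minimal elliptic fibration with general fibre $F$, and let $M\subset X$ be an integral curve with $M\cdot F\geq2$. Then
\[
\gamma_p(X)\leq p+K\cdot M+1-p_g\quad\text{for all }p\gg0.
\]
\end{prop}

\begin{proof}
Set $m=M\cdot F$ and $L=M+bF$. Then $K\cdot L=K\cdot M$ and $r(L)=r(M)+bm$. Choose $b$ so that $\delta:=r(L)-p$ satisfies $0\leq\delta<m$; note that $b$ tends to infinity with $p$. Let $D$ be a union of $\delta$ smooth fibres. On each of them there is a point $x$ such that the restriction of $L$ minus $2x$ is effective, because $m\geq2$. Let $Z$ be the set of these points.

Condition (a) of Lemma \ref{lem:sing} is then satisfied, and so is the first half of (b), as $m-1>0$. The divisor $M+b'F$ is nef and big for $b'\gg0$, and $K$ is numerically a multiple of $F$. Hence $h^1(L-2D)=h^1(L-2D-F)=0$. In particular $|L-2D|$ cuts out a complete, base point free series of degree $m$ on $F$. It also contains a subsystem $M+\pi^*|\mathfrak b|$ with $\mathfrak b$ very ample on $B$. These two facts give (c). Finally $h^0(K-L)=0$, because $(K-L)\cdot F<0$. Now apply Lemmas \ref{lem:sing} and \ref{lem:family}.
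\end{proof}

Assume for the rest of this section that $X$ is minimal of general type. For a divisor $L$, write
\[
L\equiv\frac{K\cdot L}{K^2}\,K+L_0,\qquad K\cdot L_0=0.
\]
The intersection form is negative definite on $K^\perp$. For $e\in\nu{\mathbb Z}$, the largest value of $L_0^2$ among the classes with $K\cdot L=e$ depends only on $e$ modulo $K^2$. Consequently
\begin{equation}\label{eq:R}
\max\{r(L)\;|\;K\cdot L=e\}=\frac{1}{2K^2}\Big(e-\frac{K^2}{2}\Big)^2+O(1),
\end{equation}
and in particular
\begin{equation}\label{eq:e}
e(p)=\sqrt{2K^2p}+O(1).
\end{equation}

\begin{prop}\label{prop:upgt}
One has $\gamma_p(X)\leq p+e(p)+1-p_g$ for all $p\gg0$.
\end{prop}

\begin{proof}
Among the classes with $K\cdot L=e(p)$, take one with $L^2$ maximal, so that $r(L)\geq p$ and $L_0^2$ is bounded independently of $p$. Acting with the finite Weyl group generated by the reflections in the $(-2)$--curves, we may assume that $L$ is non--negative on all these curves. Then $L\equiv aK+L_1$, where $a$ tends to infinity with $p$, and $L_1$ belongs to a finite set of classes which are non--negative on the $(-2)$--curves.

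For each such $L_1$, the divisor $a_0K+L_1$ is effective for some $a_0$. It is negative on finitely many curves only, and $K$ is positive on each of them, so it becomes nef after increasing $a_0$. It follows that, for any fixed $j$, the divisor $L-jK$ is nef and big if $p\gg0$.

By the definition of $e(p)$ we have $r(L-K)<p$. Hence
\[
0\leq\delta:=r(L)-p<r(L)-r(L-K)=e(p)-K^2.
\]
Fix a smooth connected curve $D\in|5K|$ and let $Z$ consist of $\delta$ points of $D$. The line bundles $L|_D(-2Z)$ and $(L-D)|_D(-Z)$ have degrees at least $3e(p)$ and $4e(p)-25K^2$, which tend to infinity. Moreover $L-2D\sim K+N$, with $N=L-11K$ nef and big. So conditions (a) and (b) of Lemma \ref{lem:sing} hold.

As $N-2K$ is nef, a nonzero effective divisor $E$ with $N\cdot E\leq1$ has $K\cdot E=0$, and therefore $E^2\leq-2$. By Reider's theorem $|K+N|$ is base point free. Since $K+N$ is big, (c) holds too. Finally $K\cdot(K-L)<0$, so Lemmas \ref{lem:sing} and \ref{lem:family} apply.
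\end{proof}

\section{Canonical sections on curves of almost maximal genus}\label{sec:ext}

In this section $X$ is minimal of general type. By the Hodge index theorem, the genus of a curve $C$ of large canonical degree is at most $(1+o(1))(K\cdot C)^2/(2K^2)$. We study the curves which come close to this bound. Nothing is assumed on their singularities.

\begin{prop}\label{prop:ext}
Let $C$ run through a sequence of integral curves on $X$ such that
\[
K\cdot C\to\infty\qquad\text{and}\qquad g(C)\geq(1-o(1))\,\frac{(K\cdot C)^2}{2K^2}.
\]
Then all but finitely many terms of the sequence satisfy $h^0(\wC,f^*K+E)=p_g$ for every effective divisor $E$ on $\wC$ with $0\leq\deg E\leq3$.
\end{prop}

\begin{proof}
Write $C\equiv mK+C_0$ with $K\cdot C_0=0$, and put $g=g(C)$ and $\delta=p_a(C)-g$. Adjunction reads
\[
2g-2+2\delta-C_0^2=m^2K^2+mK^2.
\]
Since $\delta\geq0$ and $C_0^2\leq0$, the hypothesis gives
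\begin{equation}\label{eq:small}
g=\frac12m^2K^2+o(m^2),\qquad\delta=o(m^2),\qquad C_0^2=o(m^2).
\end{equation}
In particular $C/m$ converges to $K$ in the real N\'eron--Severi space. Set $n=\lfloor m/2\rfloor$. For $j\leq n$, no nonzero section of $jK$ vanishes on $C$, because $K\cdot(jK-C)<0$. So $H^0(K)$ injects into $H^0(f^*K+E)$, and we must show that every nonzero $s\in H^0(f^*K+E)$ comes from $X$.

\begin{claim}\label{cl:rat}
There are nonzero sections $a\in H^0(nK)$ and $b\in H^0((n-1)K)$ such that $f^*a=s\cdot f^*b$.
\end{claim}

\begin{proof}[Proof of claim]
We have $f_*\omega_{\wC}\subset\omega_C=\O_C(K+C)$ and $h^1(-(n-1)K)=0$. The restriction sequence to $C$ therefore gives
\[
h^0(K_{\wC}-nf^*K)\leq h^0(X,C-(n-1)K).
\]
Fix $\varepsilon>0$, and let $n'=\lceil(\frac12+\varepsilon)m\rceil$ and $G=n'K-C+(n-1)K$. Then $G/m$ converges to $\varepsilon K$, so $G$ is eventually effective by Riemann--Roch. Hence $h^0(C-(n-1)K)\leq h^0(n'K)$. As $\varepsilon$ is arbitrary,
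\[
h^0(K_{\wC}-nf^*K)\leq\frac18m^2K^2+o(m^2).
\]
By \eqref{eq:small} we have $nK\cdot C-g=o(m^2)$. Riemann--Roch on $\wC$ now yields
\[
h^0(nf^*K+E)\leq\frac18m^2K^2+o(m^2).
\]
On the other hand $h^0(nK)+h^0((n-1)K)=\frac14m^2K^2+o(m^2)$. So the linear map
\[
H^0(nK)\oplus H^0((n-1)K)\longrightarrow H^0(nf^*K+E),\qquad(a,b)\mapsto f^*a-s\cdot f^*b,
\]
has a nonzero element in its kernel. Both of its entries are nonzero, since $s\neq0$ and $f^*$ is injective on both summands.
\end{proof}

Thus $s$ is the pull--back of the rational section $\omega=a/b$ of $K$. Let $D$ be the divisor of poles of $\omega$ and $D'\sim K+D$ its divisor of zeros. They have no common component and do not contain $C$. We will prove that $D=0$.

\begin{claim}\label{cl:int}
One has $C\cdot D\leq 3+D\cdot D'+\sqrt{2\delta\,(D\cdot D')}$.
\end{claim}

\begin{proof}[Proof of claim]
Let $\sigma:Y\to X$ be a sequence of point blow--ups which makes the ideal $\O_X(-D)+\O_X(-D')$ invertible. Write its inverse image as $\O_Y(-\sum\mu_iE_i)$, where the $E_i$ are the total transforms of the exceptional curves and $\mu_i\geq0$. The divisors $\sigma^*D-\sum\mu_iE_i$ and $\sigma^*D'-\sum\mu_iE_i$ are effective and disjoint, so
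\[
\sum\mu_i^2=D\cdot D'.
\]
Let $m_i$ be the multiplicity of the strict transform of $C$ at the $i$--th centre. Then $\sum m_i(m_i-1)\leq2\delta$, and the greatest common divisor of $f^*D$ and $f^*D'$ has degree $\sum m_i\mu_i$. Since $s$ is a section of $f^*K+E$, we have $f^*D'\geq f^*D-E$. It follows that
\[
C\cdot D-3\leq\sum m_i\mu_i\leq\sum\mu_i+\sum\mu_i\sqrt{m_i(m_i-1)}.
\]
We conclude by $\mu_i\leq\mu_i^2$ and the Cauchy--Schwarz inequality.
\end{proof}

Put $d=K\cdot D$. As $D$ is contained in the divisor of $b$, we have $0\leq d\leq(n-1)K^2$. Suppose that $d\geq1$. By the Hodge index theorem,
\[
0\leq D\cdot D'=D^2+d\leq\frac{d^2}{K^2}+d\leq\min\{nd,\,2d^2\}.
\]
Claim \ref{cl:int} and \eqref{eq:small} then give
\[
C\cdot D\leq(3+n+2\sqrt\delta)\,d=\Big(\frac m2+o(m)\Big)d.
\]
But the component $D_0$ of $D$ orthogonal to $K$ satisfies $-D_0^2=d^2/K^2-D^2\leq2d^2$, because $D^2\geq-d$. Hence
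\[
C\cdot D=md+C_0\cdot D_0\geq\Big(m-\sqrt{-2C_0^2}\Big)d=(m-o(m))\,d.
\]
None of the error terms depends on $s$ or $E$, so these inequalities are incompatible for all but finitely many $C$.

Therefore $K\cdot D=0$ and $D^2=D\cdot D'\geq0$. The Hodge index theorem forces the effective divisor $D$ to vanish, and $\omega$ is a holomorphic section of $K$ with $f^*\omega=s$.
\end{proof}

\section{Proof of Theorem \ref{thm:gt}}\label{sec:gt}

\begin{proof}[Proof of Theorem \ref{thm:gt}]
For each $p$, choose any integral curve $C$ with $t(C)\geq p$ and $g:=g(C)=\gamma_p(X)$. By the proof of Lemma \ref{lem:t}, every curve of this genus through a $k$--generic $p$--tuple of points is an admissible choice. From Lemma \ref{lem:bound} and Proposition \ref{prop:upgt} we get $g\geq p$ and, for $p\gg0$,
\begin{equation}\label{eq:chain}
\frac12K\cdot C\leq K\cdot C+1-h^0(f^*K)\leq g-p\leq e(p)+1-p_g.
\end{equation}
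In particular $K\cdot C=O(\sqrt p)$, by \eqref{eq:e}.

\begin{claim}\label{cl:few}
One has $h^0(f^*K)=o(\sqrt p)$.
\end{claim}

\begin{proof}[Proof of claim]
Suppose that $n:=h^0(f^*K)-1\geq\varepsilon\sqrt p$ for some $\varepsilon>0$ and infinitely many $p$. The moving part of $|f^*K|$ maps $\wC$ with some degree $d$ onto a nondegenerate curve $\Gamma\subset\PP^n$. Since $dn\leq d\deg\Gamma\leq K\cdot C$, the degree $d$ is bounded, and Castelnuovo's bound gives $g(\Gamma)=O(\sqrt p)$.

Fix a very ample divisor $H$ on $X$ and an effective divisor in $|aK-H|$, for a suitable $a$. For large $p$ the curve $C$ is not one of its components, so $H\cdot C\leq aK\cdot C=O(\sqrt p)$. By the primitive element theorem, a general linear combination of the affine coordinates of the embedding given by $H$ generates $\CC(C)$ over $\CC(\Gamma)$. This function has degree at most $H\cdot C$ on $\wC$. The Castelnuovo--Severi inequality yields
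\[
g\leq d\,g(\Gamma)+(d-1)(H\cdot C-1)=O(\sqrt p),
\]
which contradicts $g\geq p$.
\end{proof}

By the claim, \eqref{eq:chain} and \eqref{eq:e}, we have $K\cdot C\leq(1+o(1))\sqrt{2K^2p}$. Hence
\[
g\geq p\geq(1-o(1))\frac{(K\cdot C)^2}{2K^2}.
\]
Moreover $K\cdot C\to\infty$, by adjunction and the Hodge index theorem. Proposition \ref{prop:ext} thus applies, and $h^0(f^*K)=p_g$ for $p\gg0$. Now \eqref{eq:tan} gives
\[
p\leq t(C)\leq h^0(K_{\wC}-f^*K)=g-1-K\cdot C+p_g\leq p_a(C)-1-K\cdot C+p_g=r(C),
\]
so $K\cdot C\geq e(p)$ by the definition of $e(p)$. Comparing with \eqref{eq:chain}, we obtain
\[
K\cdot C=e(p),\qquad g=p+e(p)+1-p_g,\qquad t(C)=h^0(K_{\wC}-f^*K)=p.
\]
Since the curves were chosen arbitrarily, for $p\gg0$ these equalities and the conclusion of Proposition \ref{prop:ext} hold for all admissible $C$.

It remains to see that $C$ is nodal. Let $V$ be an irreducible component, containing $[C]$, of the locus of integral curves of geometric genus $g$. A $k$--generic member of $V$ is admissible, so $\dim V=p$. Hence $C$ is itself $k$--generic in $V$, and $\dim V=h^0(K_{\wC}-f^*K)$. By Proposition \ref{prop:ext} and Riemann--Roch, every effective divisor of degree at most three imposes independent conditions on $|K_{\wC}-f^*K|$. These last two properties imply that the general member of $V$ is nodal, by the criterion of Arbarello--Cornalba, Harris and Zariski, see \cite[\S2]{DS}.
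\end{proof}

\section{Proof of Theorem \ref{thm:sp} and of Corollary \ref{cor:inv}}\label{sec:sp}

We first define the constant in part (iii). Let $X$ be minimal of Kodaira dimension one and let $\pi:X\to B$ be its elliptic fibration, which we may assume to be defined over $k$. Consider a finite morphism $B'\to B$ from a smooth connected curve. Let $k'\subset\CC$ be the algebraic closure of the field generated over $k$ by its branch points, and put $h(B')=\trdeg_kk'$. Let $X'\to B'$ be the relatively minimal model of $X\times_BB'$. The cover $B'$, the surface $X'$ and the map $X'\dashrightarrow X$ are defined over $k'$. We write $F$ for a general fibre on any of these surfaces. Since $\kappa(X')=1$, the class $K_{X'}$ is numerically a positive multiple of $F$. We set
\begin{equation}\label{eq:c}
c(X)=\min_{(B',M)}\big\{K_{X'}\cdot M+1-p_g(X')-h(B')\big\},
\end{equation}
where $B'$ ranges over all such covers and $M$ over the integral curves on $X'$ with $M\cdot F\geq2$. The proof will show that the minimum exists and does not depend on $k$. For a non--minimal surface, $c(X)$ is computed on the minimal model.

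We will use the following remark. Suppose that a horizontal integral curve $C'\subset X'$ maps birationally onto $C\subset X$. Then the branch points of $B'\to B$ are among those of $\wC\to B$, so they are algebraic over $k(C)$. Since each of $C$ and $C'$ is algebraic over the field generated by $k'$ and the other,
\begin{equation}\label{eq:add}
t_k(C)=h(B')+t_{k'}(C').
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sp}]
(i) We may assume that $X=B\times\PP^1$, with $B$ of genus $q(X)$. A curve through two general points dominates $B$, and any $p$ points in distinct fibres lie on the graph of a map $B\to\PP^1$.

(ii) We may assume that $X$ is minimal. Lemmas \ref{lem:t} and \ref{lem:bound} give $\gamma_p(X)\geq p$. By \eqref{eq:dom}, it is enough to prove the opposite inequality for $K3$ and abelian surfaces.

By the main theorem of \cite{CG}, for every $p>0$ each complex projective $K3$ surface carries a family of integral curves of geometric genus $p$ with $p$--dimensional variation in moduli. Lemma \ref{lem:t} then gives $\gamma_p\leq p$.

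An abelian surface is isogenous to the Jacobian $J$ of a smooth curve of genus two. The inverse image of this curve under an isogeny $A\to J$ of degree $p-1$ is a smooth connected curve $C$ with $C^2=2p-2$, so that $r(C)=p$. By Lemma \ref{lem:family} we have $\gamma_p(A)\leq p$, and we conclude by \eqref{eq:dom}.

(iii) We assume that $X$ is minimal. A curve with $t(C)\geq2$ is not contained in a fibre, so $K\cdot C>0$. Lemma \ref{lem:bound} gives $\gamma_p(X)\geq p+1$ for all $p\geq2$.

\begin{claim}\label{cl:up}
For every pair $(B',M)$ as in \eqref{eq:c} and all $p\gg0$, one has
\[
\gamma_p(X)\leq p+K_{X'}\cdot M+1-p_g(X')-h(B').
\]
\end{claim}

\begin{proof}[Proof of claim]
Put $h=h(B')$. By Proposition \ref{prop:upell}, and Lemma \ref{lem:t} over $k'$, there is an integral curve $C'\subset X'$ with
\[
t_{k'}(C')\geq p-h,\qquad g(C')\leq p-h+K_{X'}\cdot M+1-p_g(X').
\]
Its image $C\subset X$ is a curve with $t_{k'}(C)=t_{k'}(C')$, so $g(C)\geq p-h$ by Lemma \ref{lem:bound}. If $C'\dashrightarrow C$ had degree at least two, the Hurwitz formula would give $g(C')\geq2g(C)-1$, which is impossible for large $p$. Hence this map is birational, and $t_k(C)\geq p$ by \eqref{eq:add}. The claim follows from Lemma \ref{lem:t}.
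\end{proof}

So all the integers appearing in \eqref{eq:c} are positive, the minimum exists, and $\gamma_p(X)-p\leq c(X)$ for $p\gg0$. Let $c=\liminf_p(\gamma_p(X)-p)$. We have to prove that $c\geq c(X)$.

Take integral curves $C_i$ with $t_k(C_i)\geq p_i$ and $g(C_i)=p_i+c$, where $p_i\to\infty$. By Lemma \ref{lem:bound} we have $K\cdot C_i\leq2c$, so the degrees of the maps $\wC_i\to B$ are bounded. There is therefore a largest integer $d\geq1$ with the following property: along a subsequence, these maps factor as
\[
\wC_i\longrightarrow B_i\longrightarrow B,
\]
with $B_i\to B$ of degree $d$ and $g(B_i)$ bounded. We pass to such a subsequence. Let $k_i$ and $X_i$ be the field and the surface associated with $B_i$, and put $K_i=K_{X_i}$ and $h_i=h(B_i)$. The $h_i$ are bounded by the Hurwitz formula.

The map $\wC_i\to X$ lifts to $f_i:\wC_i\to X_i$. Its image $M_i$ is birational to $C_i$, and $M_i\cdot F\geq2$ for large $i$, because $g(C_i)>g(B_i)$. By \eqref{eq:add} we have $t_{k_i}(M_i)\geq p_i-h_i$. Lemma \ref{lem:bound}, applied on $X_i$, gives
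\begin{equation}\label{eq:ell}
\frac12K_i\cdot M_i\leq K_i\cdot M_i+1-h^0(f_i^*K_i)\leq c+h_i.
\end{equation}
In particular $K_i\cdot M_i$ is bounded.

\begin{claim}\label{cl:pg}
For large $i$ one has $h^0(f_i^*K_i)\leq p_g(X_i)$.
\end{claim}

\begin{proof}[Proof of claim]
The direct image of $K_i$ on $B_i$ is a line bundle of degree at least $2g(B_i)-2$. So there is a nonzero $\omega_i\in H^0(K_i+2F)$, which we view as a rational section of $K_i$. Its divisor is supported on fibres. Every nonzero $s\in H^0(f_i^*K_i)$ can be written as $s=\psi\,f_i^*\omega_i$, where $\psi$ is a rational function on $\wC_i$ of degree at most $(K_i+2F)\cdot M_i$. This degree is bounded. By the Castelnuovo--Severi inequality, the field $\CC(B_i)(\psi)$ has bounded genus as well. The maximality of $d$ now implies that, for all large $i$ and all $s$, the function $\psi$ belongs to $\CC(B_i)$.

Then $\psi\omega_i$ is a rational section of $K_i$ whose divisor is vertical and has degree zero on every component of every fibre. By Zariski's lemma, this divisor is a rational linear combination of full fibres. Its pull--back to $\wC_i$ is the effective divisor of $s$, and $\wC_i$ surjects onto $B_i$, so all the coefficients are non--negative. Hence $s$ is the pull--back of $\psi\omega_i\in H^0(K_i)$.
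\end{proof}

By Claim \ref{cl:pg} and \eqref{eq:ell}, for large $i$ we get
\[
c\geq K_i\cdot M_i+1-p_g(X_i)-h_i\geq c(X),
\]
as required.

Finally, let $B=\PP^1$ and suppose that $\pi$ has a section $\Sigma$. Then $K\sim(p_g-1)F$. For $b\gg0$, a general member $M$ of the moving part of $|2\Sigma+bF|$ is an integral bisection. The pair $(B,M)$ gives $c(X)\leq2(p_g-1)+1-p_g=p_g-1$. Conversely, a curve with $t(C)\geq2$ has genus at least two, so $C\cdot F\geq2$. Lemma \ref{lem:bound} then gives $c(X)\geq p_g-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inv}]
By Theorems \ref{thm:gt} and \ref{thm:sp}, the difference $\gamma_p(X)-p$ tends to $-\infty$, to $0$, to a positive integer or to $+\infty$, according as $\kappa(X)$ is $-\infty$, $0$, $1$ or $2$.

Let $X$ be minimal of general type and put $x_p=\frac12K^2+\sqrt{2K^2p}$. By \eqref{eq:R}, the integer $e(p)$ is a multiple of $\nu$ satisfying
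\[
x_p-o(1)\leq e(p)\leq x_p+\nu+o(1).
\]
Since $x_p\to\infty$ and $x_{p+1}-x_p\to0$, every tail of the sequence $(x_p)$ is dense modulo $\nu$. So the limit points of $e(p)-x_p$ form the interval $[0,\nu]$, and the statement follows from Theorem \ref{thm:gt}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} D.~Arapura, S.~Archava, \emph{Kodaira dimension of symmetric powers}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1369--1372.

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths, J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem{CLM} N.~Chen, R.~Lazarsfeld, F.~Moretti, \emph{Connecting families of curves}, arXiv:2609.20716.

\bibitem{CG} X.~Chen, F.~Gounelas, \emph{Curves of maximal moduli on K3 surfaces}, Forum Math. Sigma \textbf{10} (2022), e36.

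\bibitem{CC} L.~Chiantini, C.~Ciliberto, \emph{On the Severi varieties of surfaces in $\PP^3$}, J. Algebraic Geom. \textbf{8} (1999), 67--83.

\bibitem{CS} L.~Chiantini, E.~Sernesi, \emph{Nodal curves on surfaces of general type}, Math. Ann. \textbf{307} (1997), 41--56.

\bibitem{DS} T.~Dedieu, E.~Sernesi, \emph{Equigeneric and equisingular families of curves on surfaces}, Publ. Mat. \textbf{61} (2017), 175--212.

\bibitem{Go} F.~Gounelas, \emph{Free curves on varieties}, arXiv:1208.4055.

\bibitem{KMM} J.~Koll\'ar, Y.~Miyaoka, S.~Mori, \emph{Rationally connected varieties}, J. Algebraic Geom. \textbf{1} (1992), 429--448.

\bibitem{LP} V.~Lazi\'c, T.~Peternell, \emph{Maps from K-trivial varieties and connectedness problems}, arXiv:1808.01115.

\bibitem{Re} I.~Reider, \emph{Vector bundles of rank 2 and linear systems on algebraic surfaces}, Ann. of Math. \textbf{127} (1988), 309--316.

\bibitem{St} H.~Stichtenoth, \emph{Algebraic function fields and codes}, second edition, Springer, 2009.

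\end{thebibliography}

\end{document}
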